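\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\newcommand\vol{\operatorname{vol}}
\newcommand\conn[1]{\leftrightarrow_{#1}}

\begin{document}
\title{Volume growth for Poisson--Delaunay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Poisson--Delaunay graph of any symmetric space of noncompact type almost surely has an exponential growth rate, and that this rate agrees with the growth rate of the expected volume. For the hyperbolic plane, this answers a question of Benjamini, Paquette and Pfeffer. The proof applies to any graph obtained from a Poisson process, or from i.i.d.\ labels, by an equivariant rule whose range has a light enough tail. It requires neither monotonicity nor finite energy. We also show that the infinite clusters of Bernoulli percolation on a Poisson--Delaunay graph have a growth rate.
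\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a symmetric space of noncompact type, for instance the hyperbolic plane, and let $\omega$ be a Poisson process on $X$ of intensity $\lambda>0$. The Voronoi cell of $v\in\omega$ is the set of points of $X$ that are at least as close to $v$ as to any other point of $\omega$. Joining two points of $\omega$ whenever their cells meet, we get the \emph{Poisson--Delaunay graph} $\cD$. This graph is a random substitute for the Cayley graph of a lattice, and one would like to attach to it the same asymptotic invariants. The most basic of these is the \emph{growth rate}
\[
\lim_{n\to\infty}\frac1n\log|B_{\cD}(v,n)|,
\]
where $B_\cD(v,n)$ is the ball of radius $n$ in the graph metric.

For a Cayley graph the limit exists by submultiplicativity, since all balls of a given radius have the same size. For random graphs this argument breaks down, and so does the conclusion: Tim\'ar \cite{Timar} constructed a stationary random graph with no growth rate. Benjamini, Paquette and Pfeffer \cite{BPP} proved that in the hyperbolic plane $\cD$ has positive anchored expansion and at most exponential growth, and they raised the problem of showing that the above limit exists. For general symmetric spaces the graph was studied by Paquette \cite{Paquette}. We solve the problem in all dimensions and ranks.

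\begin{thm}\label{thm:Delaunay}
Let $X$ be a symmetric space of noncompact type and let $\lambda>0$. There is a constant $\gamma\in(0,\infty)$ such that almost surely, for every vertex $v$ of $\cD$,
\[
\lim_{n\to\infty}\frac1n\log|B_\cD(v,n)|=\gamma.
\]
Moreover, if a fixed point $o\in X$ is added to the process, then $\frac1n\log\E|B_\cD(o,n)|\to\gamma$.
\end{thm}

Kingman's theorem describes the graph distance along a fixed geodesic of $X$, but this does not determine the size of a ball. A ball reaches out in exponentially many directions, so directions in which the distance is atypically short cannot be ignored.

The result persists when edges are deleted at random, whether or not the infinite cluster is unique.

\begin{thm}\label{thm:perc}
Let $X,\lambda$ be as above and let $p\in[0,1]$. There is a constant $\gamma_p\in[0,\infty)$ such that almost surely every infinite cluster of Bernoulli$(p)$ bond percolation on $\cD$ has growth rate $\gamma_p$ in its own graph metric.
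\end{thm}

Very little about Voronoi cells enters the proofs, and both theorems come from a statement about general local constructions. From now on, $X$ is either a connected noncompact homogeneous Riemannian manifold, or the vertex set of an infinite, connected, locally finite transitive graph. In both cases we assume that the isometry group is unimodular. We fix $o\in X$ and write $B(x,t)$ for closed balls in the metric $d$ of $X$. In the first case the \emph{sites} are the points of a Poisson process of constant positive intensity, and in the second they are all the vertices. Each site carries an independent uniform label in $[0,1]$, and $\omega$ denotes the labelled configuration.

\begin{defn}\label{def:local}
A \emph{local graph} is a Borel, isometry-equivariant rule that assigns to every locally finite labelled configuration $\omega$ a graph $\cG(\omega)$ on its sites, and to every site $v$ a radius $r(v)=r(v,\omega)\in[1,\infty]$, such that:
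\begin{enumerate}[(a)]
\item every edge $\{v,w\}$ of $\cG(\omega)$ has $d(v,w)\le r(v)$, and it is also an edge of $\cG(\omega')$ whenever $\omega'$ agrees with $\omega$ on $B(v,r(v,\omega))$;
\item there are $\alpha>2$ and $C<\infty$ such that for all $t\geq 0$,
\[
\P\big(r(v)>t\text{ for some site }v\in B(o,1)\big)\le C\exp(-t^\alpha).
\]
\end{enumerate}
\end{defn}

For a local graph $\cG$ let
\[
Y_n=\sum_{\text{sites }v\in B(o,1)}|B_\cG(v,n)|.
\]
Up to a constant factor, $\E Y_n$ is the expected size of the $n$-ball around a typical site. Our main result is the following.

\begin{thm}\label{thm:local}
Let $\cG$ be a local graph on $X$.
\begin{enumerate}[(i)]
\item The limit $\gamma=\lim_{n\to\infty}\frac1n\log\E Y_n$ exists and is finite.
\item Almost surely, every site $v$ satisfies $\limsup_{n\to\infty}\frac1n\log|B_\cG(v,n)|\le\gamma$.
\item Almost surely, some site $v$ satisfies $\lim_{n\to\infty}\frac1n\log|B_\cG(v,n)|=\gamma$.
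\end{enumerate}
In particular, if $\cG$ almost surely has a unique infinite component, then this component has growth rate $\gamma$.
\end{thm}

The closest earlier result is due to Hutchcroft \cite{Hutchcroft}, who proved that the quenched and annealed growth rates coincide for supercritical Bernoulli percolation on transitive graphs. There the edges are independent and connection events are increasing. In our setting, adding a point can destroy edges, and two edge-disjoint paths may rely on the same empty region. For general unimodular random trees of degree at most $D$, Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFHGrowth} showed that the growth rate exists as soon as the upper growth rate exceeds $\log\sqrt{D-1}$. Theorem \ref{thm:local} needs no tree structure and no threshold, at the price of assuming a source of independence.

\begin{remark}
In Theorem \ref{thm:local} different infinite components may grow at different rates. To see this, split the Poisson points into two classes by their labels and use a different rule on each class. In this generality we make no claim about components whose upper growth rate is less than $\gamma$.
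\end{remark}

\subsection{Tripods and record radii}
We sketch the argument. Define $\gamma$ as an upper limit, and let $m_n$ be the expected volume reached in $n$ steps. There are arbitrarily large \emph{record radii} $N$, at which $m_{N-j}\le e^{-\gamma j+o(j)}m_N$ for all $j\le N$. We show that at such a radius, the pairs of points reached by two paths of length $N$ that are together at time $n$ make up a proportion at most $e^{-\gamma n+o(n)}$ of all pairs. The paths must therefore pass through at least $e^{\gamma n-o(n)}$ distinct vertices at time $n$. In this way a single record radius controls all smaller radii at once.

To count the pairs, we extract from two paths a \emph{tripod}: a trunk and two branches that rely on disjoint parts of $\omega$. This is a version of the tree-graph inequality of Aizenman and Newman \cite{AN}. Because of the dependence between edges, the two branches leave the trunk at different places, and the trunk cannot be split into independent pieces. We deal with it by moving the root to one of the branch points, using mass transport, and then applying the Cauchy--Schwarz inequality. The cost is the square root of a second moment, so the estimate closes.

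The use of mass transport together with Cauchy--Schwarz to control growth exponents appears in \cite{AFHCospectral}. A second moment argument is also behind the theorem of \cite{Hutchcroft}, and deducing growth from a bound on overlaps is the idea of the energy method on trees \cite{Lyons}.

\subsection{Outline of the paper}
In Section \ref{sec:background} we fix notation, recall the inequality for disjoint occurrence, and replace vertex counts by volumes. Theorem \ref{thm:local} is proved in Section \ref{sec:existence}. In Section \ref{sec:Delaunay} we deduce Theorems \ref{thm:Delaunay} and \ref{thm:perc} and give further examples.

\section{Background and Notation}\label{sec:background}

We scale the invariant measure $\vol$ on $X$ so that unit balls have measure $1$, and put $V(t)=\vol B(o,t)$. The letter $C$ denotes a finite constant that depends only on $X$, the intensity and the rule, and may change from line to line. Since $X$ has bounded geometry, a ball of radius $t$ can be covered by at most $Ce^{Ct}$ unit balls.

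If $f\colon X\times X\to[0,\infty]$ is Borel and invariant under the diagonal action of the isometry group, then the \emph{mass transport principle} (see \cite{BLPS,BS}) states that
\begin{equation}\label{eq:MT}
\int f(o,x)\,dx=\int f(x,o)\,dx .
\end{equation}
Indeed, $f(o,go)=f(g^{-1}o,o)$, and the Haar measure of a unimodular group is invariant under inversion. We also use that every isometry-invariant event for $\omega$ has probability $0$ or $1$. This follows as usual by approximating the event by one that depends on a bounded region, and moving that region off itself.

Fix a locally finite Borel partition of $X$ into \emph{tiles} of diameter at most $1$. The restrictions of $\omega$ to the tiles are independent. A set of tiles \emph{certifies} an event $E$ at $\omega$ if every configuration that agrees with $\omega$ on these tiles belongs to $E$. Events $E_1,\dots,E_s$ \emph{occur disjointly} at $\omega$ if they are certified by pairwise disjoint finite sets of tiles.

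\begin{lem}\label{lem:BKR}
The outer probability that Borel events $E_1,\dots,E_s$ occur disjointly is at most $\prod_i\P(E_i)$.
\end{lem}

\begin{proof}
For Borel events depending on finitely many independent coordinates, this is the van den Berg--Kesten--Reimer inequality \cite{Reimer}, in the form proved by Arratia, Garibaldi and Hales \cite{AGH} for several events and real-valued, hence standard Borel, coordinates. No monotonicity is required.

In general, let $U$ be a finite union of tiles. Let $E_i^U$ be the set of configurations in $U$ for which almost every completion outside $U$ lies in $E_i$. Then $\P(E_i^U)\le\P(E_i)$, and a set of tiles in $U$ that certifies $E_i$ also certifies $E_i^U$. Apply the finite case to the events $E_i^U$ and let $U$ increase to $X$.
\end{proof}

\subsection{Translation between vertex counts and volumes}
Fix a local graph $\cG$. We regard each point $x\in X$ that is not a site as an isolated vertex with $r(x)=1$. A \emph{path of length $n$} is a sequence $P=(P_0,\dots,P_n)$ in $X$ whose consecutive terms are equal or adjacent in $\cG$. Thus a path can always be padded to any greater length.

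Write $x\conn{n}y$ if there is a path of length $n$ from $B(x,1)$ to $B(y,1)$. This relation is symmetric. Put
\[
A_n(x)=\{y:x\conn{n}y\},\qquad Z_n(x)=\vol A_n(x),\qquad Z_n=Z_n(o),
\]
\[
m_n=\E Z_n,\qquad q_n=\E Z_n^2 .
\]
The numbers $Z_n,m_n,q_n$ are at least $1$ and nondecreasing in $n$.

Call $u,v\in X$ \emph{close} if $d(u,v)\le r(u)+r(v)+1$. Points at distance at most $2$ are always close. By Definition \ref{def:local}(a), the presence of a path $P$ is certified by the tiles that meet $\bigcup_iB(P_i,r(P_i))$. If no vertex of $P$ is close to a vertex of $P'$, then these sets of tiles for $P$ and $P'$ are disjoint. A constant path is certified by the empty set.

Fix $\delta\in(1/\alpha,1/2)$ and set
\[
\theta=\frac{\delta}{1-\delta},\qquad \Lambda=\sup_{x\in X}\big(r(x)-d(o,x)^\delta\big).
\]
Note that $\theta<1$, that $1+1/\theta=1/\delta<\alpha$, and that $\Lambda\ge1$. The variable $\Lambda$ controls all the dependence seen from $o$.

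\begin{lem}\label{lem:radii}
The following hold.
\begin{enumerate}[(i)]
\item $\P(\Lambda>k)\le C\exp(-k^\alpha)$ for all $k\ge0$.
\item Suppose that $\Lambda\le k$. Let $P$ be a path starting in $B(o,1)$, let $h\le j$, and let $u$ be close to $P_h$. Then $u$ and all its neighbours are within distance $C(k+j^\theta)$ of $P_h$.
\item For $n\ge1$ we have $A_n(o)\subseteq B\big(o,Cn(\Lambda+n^\theta)\big)$.
\item Each $q_n$ is finite, and $\E[Z_n^2;\Lambda>n^\theta]\le C$ for all $n\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): We may assume $k\ge1$, so that only sites matter. Cover each shell $\{x:s\le d(o,x)<s+1\}$ by unit balls. By Definition \ref{def:local}(b),
\[
\P(\Lambda>k)\le\sum_{s\ge0}Ce^{Cs}\exp\big(-(k+s^\delta)^\alpha\big)\le Ce^{-k^\alpha}\sum_{s\geq 0}e^{Cs-s^{\delta\alpha}}.
\]
The last sum converges because $\delta\alpha>1$.

(ii), (iii): Let $R$ be the largest of $r(P_0),\dots,r(P_h),r(u)$. All the points $P_0,\dots,P_h,u$ lie within distance $1+hR+2R+1\le(j+4)R$ of $o$. Hence $R\le k+((j+4)R)^\delta$, which gives
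\[
R\le\max\{2k,\,4(j+4)^\theta\}\le C(k+j^\theta).
\]
The point $u$ and its neighbours are within $3R+1$ of $P_h$, proving (ii). Taking $h=j=n$, $u=P_n$ and $k=\Lambda$, and using $d(o,P_n)\le1+nR$, proves (iii).

(iv): By (iii), $Z_n^2\le\exp(Cn(\Lambda+n^\theta))$ for $n\geq 1$, and this is integrable by (i). If $k$ is an integer with $k-1<\Lambda\le k$ and $\Lambda>n^\theta$, then $n\le k^{1/\theta}$, so $Z_n^2\le\exp(Ck^{1+1/\theta})$. Therefore
\[
\E[Z_n^2;\Lambda>n^\theta]\le C\sum_{k\ge1}\exp\big(Ck^{1+1/\theta}-(k-1)^\alpha\big).
\]
This series converges and does not depend on $n$.
\end{proof}

\begin{prop}\label{prop:translation}
For all $n\ge1$ we have $m_n-V(2)\le\E Y_n\le n^6m_n+C$.
\end{prop}

\begin{proof}
The set $A_n(o)$ is covered by $B(o,2)$ and the unit balls around the vertices counted in $Y_n$. This gives the first inequality.

For the second, let $\nu(y)$ be the number of sites in $B(y,1)$. If $v\in B(o,1)$ is a site, then the unit ball around each vertex of $B_\cG(v,n)$ lies in $A_n(o)$. Hence
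\[
Y_n\le\int_{A_n(o)}\nu(o)\nu(y)\,dy.
\]
The points $y$ with $\nu(o)\nu(y)\le n^6$ contribute at most $n^6m_n$ to the expectation. Since $\nu(y)$ is Poisson or constant, $\P(\nu(o)\nu(y)>n^6)\le Ce^{-n^3}$ and $\|\nu(o)\nu(y)\|_4\le C$. By H\"older's inequality, the remaining points contribute at most
\[
Ce^{-n^3/4}\int\P(y\in A_n(o))^{1/2}\,dy .
\]
By Lemma \ref{lem:radii}(i) and (iii), the integral is at most
\[
\sum_{k\ge1}\P(\Lambda>k-1)^{1/2}\,V\big(Cn(k+n)\big)\le e^{Cn^2}.
\]
So this contribution is bounded uniformly in $n$.
\end{proof}

\section{Existence of the growth rate for local graphs}\label{sec:existence}

Throughout this section $\cG$ is a local graph, and we define
\[
\gamma=\limsup_{n\to\infty}\frac1n\log m_n\in[0,\infty].
\]
That this is a limit will only be established at the end, together with the almost sure statement.

\subsection{The tripod inequality}
For $0\le n\le N$, consider the pairs $(y,y')\in X\times X$ for which there are paths $P,P'$ of length $N$ with
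\begin{equation}\label{eq:pair}
P_0,P_0'\in B(o,1),\qquad P_N\in B(y,1),\qquad P'_N\in B(y',1),\qquad d(P_n,P_n')\le2 .
\end{equation}
Let $Q_{N,n}$ be the measure of the set of such pairs. Note that $Q_{N,0}=Z_N^2$.

\begin{lem}\label{lem:tripod}
For all real $k\ge1$ and all integers $0\le n\le N$,
\begin{align}
\E[Z_{2n};\Lambda\le k]&\le e^{C(k+n^\theta)}\,m_n^2,\label{eq:double}\\
\E[Q_{N,n};\Lambda\le k]&\le\sum_{j=n}^Ne^{C(k+j^\theta)}\sum_{0\le h\le i\le j}\sqrt{q_hq_{i-h}}\;m_{N-i}\,m_{N-j}.\label{eq:tripod}
\end{align}
\end{lem}

\begin{proof}
Put $\rho_j=1+C(k+j^\theta)$, with the constant from Lemma \ref{lem:radii}(ii). Let $F_{j,\ell}(z,y)$ be the event that there is a path of length $\ell$ from $B(z,\rho_j)$ to $B(y,1)$. Covering $B(z,\rho_j)$ by unit balls and using homogeneity, we get
\begin{equation}\label{eq:branch}
\int\P(F_{j,\ell}(z,y))\,dy\le e^{C(k+j^\theta)}m_\ell\qquad\text{for all }z\in X.
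\end{equation}
By the \emph{tail after time $t$} of a path $(P_0,\dots,P_L)$ we mean $(P_{t+1},\dots,P_L)$ if $t<L$, and the constant path at $P_L$ if $t=L$. In both cases it starts at $P_t$ or at a neighbour of $P_t$, and has length at most $L-t$.

We first prove \eqref{eq:double}. Suppose that $\Lambda\le k$ and that $P$ is a path of length $2n$ from $B(o,1)$ to $B(y,1)$. Let $t\ge n$ be the last time at which $P_t$ is close to one of $P_0,\dots,P_n$, say to $P_h$. For every $z\in B(P_h,1)$, the path $(P_0,\dots,P_h)$ shows that $o\conn{n}z$. By Lemma \ref{lem:radii}(ii), the tail after time $t$ shows that $F_{n,n}(z,y)$ holds. By the choice of $t$, these two events occur disjointly. The set of such $z$ has measure $1$, so Lemma \ref{lem:BKR} gives
\[
\P(o\conn{2n}y,\ \Lambda\le k)\le\int\P(o\conn{n}z)\,\P(F_{n,n}(z,y))\,dz.
\]
(Here and below, Fubini's theorem is applied to the Borel event that paths with the stated properties exist.) Integrating over $y$ and using \eqref{eq:branch} proves \eqref{eq:double}.

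We turn to \eqref{eq:tripod}. Suppose that $\Lambda\le k$ and that $P,P'$ satisfy \eqref{eq:pair}. Among all pairs $(i,j)$ for which $P_i$ is close to $P_j'$, choose one that maximizes $\max(i,j)$. The pair $(n,n)$ is among the candidates. At the cost of a factor $2$, which accounts for exchanging $y$ and $y'$, we may therefore assume that
\[
i\le j,\qquad j\ge n.
\]
Let $t\ge i$ be the last time at which $P_t$ is close to one of $P_0,\dots,P_i$, say to $P_h$. Our tripod consists of the trunk $(P_0,\dots,P_i)$, the tail of $P$ after time $t$, and the tail of $P'$ after time $j$.

By the choice of $(i,j)$, no $P'_b$ with $b>j$ is close to any vertex of $P$. By the choice of $t$, no $P_a$ with $a>t$ is close to a vertex of the trunk. So the three paths are certified by pairwise disjoint sets of tiles. By Lemma \ref{lem:radii}(ii), for all $z\in B(P_h,1)$ and $z'\in B(P_i,1)$ the three events
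\[
\{o\conn{h}z,\ z\conn{i-h}z'\},\qquad F_{j,N-i}(z,y),\qquad F_{j,N-j}(z',y')
\]
occur disjointly. Apply Lemma \ref{lem:BKR}, integrate over $z,z',y,y'$, and use \eqref{eq:branch} twice. This gives
\[
\E[Q_{N,n};\Lambda\le k]\le2\sum_{j=n}^Ne^{C(k+j^\theta)}\sum_{0\le h\le i\le j}m_{N-i}\,m_{N-j}\iint\P(o\conn{h}z,\ z\conn{i-h}z')\,dz\,dz'.
\]

It remains to estimate the trunk. The function $f(x,z)=\E[1_{\{x\conn{h}z\}}Z_{i-h}(z)]$ is diagonally invariant. By \eqref{eq:MT}, the symmetry of $\conn{h}$, and the Cauchy--Schwarz inequality, the double integral equals
\[
\int f(o,z)\,dz=\int f(x,o)\,dx=\E[Z_hZ_{i-h}]\le\sqrt{q_hq_{i-h}}.\qedhere
\]
\end{proof}

\subsection{The exponent of the second moment}
Second moments appear on both sides of \eqref{eq:tripod}, but on the right only under a square root. This is enough to determine their exponent.

\begin{prop}\label{prop:second}
We have $\gamma<\infty$ and $\limsup_{n\to\infty}\frac1{2n}\log q_n=\gamma$.
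\end{prop}

\begin{proof}
Apply \eqref{eq:double} with $k=(2n)^\theta$, together with Lemma \ref{lem:radii}(iv). As $Z_{2n}\ge1$ and $m_n\ge1$, we get $m_{2n}\le e^{Cn^\theta}m_n^2$ for $n\ge1$. Hence
\[
2^{-s}\log m_{2^s}\le\log m_1+C\sum_{l\ge0}2^{l(\theta-1)}<\infty .
\]
Since $m_n$ is nondecreasing, $m_n\le e^{Cn}$ for all $n\ge1$. Thus $\gamma<\infty$.

Next apply \eqref{eq:tripod} with $n=0$ and $k=N^\theta$, again with Lemma \ref{lem:radii}(iv). There are at most $(N+1)^3$ terms, and $m_{N-j}\le m_{N-i}$. So for $N\ge1$,
\begin{equation}\label{eq:recursion}
q_N\le e^{CN^\theta}\max_{0\le h\le i\le N}\sqrt{q_hq_{i-h}}\;m_{N-i}^2 .
\end{equation}
One of $h$ and $i-h$ is at most $N/2$, so $q_hq_{i-h}\le q_{\lfloor N/2\rfloor}q_N$. As $q_N$ is finite, \eqref{eq:recursion} implies $q_N\le e^{CN}q_{\lfloor N/2\rfloor}$. Iterating, we see that
\[
\beta=\limsup_{n\to\infty}\frac1{2n}\log q_n
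\]
is finite. Also $\beta\ge\gamma\ge0$, because $q_n\ge m_n^2$.

For any $\varepsilon>0$, \eqref{eq:recursion} now gives
\[
q_N\le C_\varepsilon e^{CN^\theta}\max_{0\le i\le N}\exp\big((\beta+\varepsilon)i+2(\gamma+\varepsilon)(N-i)\big).
\]
Letting $N\to\infty$ and then $\varepsilon\to0$, we obtain $2\beta\le\max(\beta,2\gamma)$. This forces $\beta=\gamma$.
\end{proof}

\subsection{Record radii and the proof of Theorem \ref{thm:local}}
Proposition \ref{prop:second} compares $q_N$ with $m_N^2$ only at the level of exponents. Along suitable radii we can do much better.

\begin{lem}\label{lem:record}
Suppose that $\gamma>0$. There are positive numbers $\sigma_n$ with $\frac1n\log\sigma_n\to-\gamma$, and infinitely many integers $N$, such that
\[
\E[Q_{N,n};\Lambda\le k]\le e^{Ck}\,\sigma_n\,m_N^2\qquad\text{for all }k\ge1\text{ and }0\le n\le N.
\]
\end{lem}

\begin{proof}
Let $g(n)=\log m_n-\gamma n$. By the definition of $\gamma$, there is an infinite set $S$ of integers along which $g(n)/n\to0$. By Proposition \ref{prop:second}, the nonnegative function
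\[
\varphi(n)=n^\theta+\max\big\{0,\tfrac12\log q_n-\gamma n\big\}+|g(n)|\,1_S(n)
\]
is $o(n)$. Let $\eta$ be the infimum of all functions $t\mapsto a+bt$ with $a,b\ge0$ that dominate $\varphi$. Then $\eta\ge\varphi$, and $\eta$ is nonnegative, nondecreasing, concave and $o(t)$. In particular it is subadditive.

The function $g+\eta$ tends to infinity along $S$. So there are infinitely many $N$ such that
\[
g(l)+\eta(l)\le g(N)+\eta(N)\qquad\text{for all }l\le N.
\]
These are our record radii. For such an $N$ and any $j\le N$,
\[
m_{N-j}\le m_N\,e^{-\gamma j+\eta(N)-\eta(N-j)}\le m_N\,e^{-\gamma j+\eta(j)}.
\]
For $h\le i\le j$ we also have $\sqrt{q_hq_{i-h}}\le e^{\gamma i+2\eta(j)}$, and therefore
\[
\sqrt{q_hq_{i-h}}\;m_{N-i}\,m_{N-j}\le m_N^2\,e^{-\gamma j+4\eta(j)}.
\]
For each $j$ there are at most $(j+1)^2$ pairs $(h,i)$, and $(j+1)^2e^{Cj^\theta}\le e^{C\eta(j)}$ after increasing $C$. So \eqref{eq:tripod} gives the required bound with
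\[
\sigma_n=\sum_{j\ge n}e^{-\gamma j+C\eta(j)}.
\]
Since $\gamma>0$ and $\eta(j)=o(j)$, this series converges and $\frac1n\log\sigma_n\to-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Propositions \ref{prop:translation} and \ref{prop:second}, $\limsup_n\frac1n\log\E Y_n\le\gamma<\infty$. Markov's inequality and the Borel--Cantelli lemma give $\limsup_n\frac1n\log Y_n\le\gamma$ almost surely. Covering $X$ by countably many unit balls proves (ii). If $\gamma=0$, then (iii) follows from (ii), and (i) follows from $\E Y_n\ge\E Y_0>0$.

Assume that $\gamma>0$, and let $N$ be one of the radii from Lemma \ref{lem:record}. None of the constants below depends on $N$. Since $Q_{N,0}=Z_N^2$, the Cauchy--Schwarz inequality gives, for every integer $k_0\geq 1$,
\[
\E[Z_N;\Lambda>k_0]\le m_N\sum_{k>k_0}\big(e^{Ck}\sigma_0\,\P(\Lambda>k-1)\big)^{1/2}.
\]
By Lemma \ref{lem:radii}(i) we can fix $k_0$ so that the right-hand side is at most $m_N/2$. The variable $Z_N1_{\{\Lambda\le k_0\}}$ then has mean at least $m_N/2$ and second moment at most $e^{Ck_0}\sigma_0m_N^2$. By the Paley--Zygmund inequality there is $c>0$ with
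\[
\P(Z_N\ge m_N/4,\ \Lambda\le k_0)\ge2c.
\]
Define
\[
W_N=\sum_{n=0}^N\frac{Q_{N,n}}{(n+1)^2\,\sigma_n\,m_N^2}.
\]
By Lemma \ref{lem:record}, $\E[W_N;\Lambda\le k_0]\le2e^{Ck_0}$. Recall that $\nu(o)$ is the number of sites in $B(o,1)$. By Markov's inequality, there is a constant $T$ such that with probability at least $c$,
\begin{equation}\label{eq:good}
Z_N\ge m_N/4,\qquad W_N\le T,\qquad \nu(o)\le T.
\end{equation}

Since $m_N\to\infty$, we may assume that $m_N\ge8V(2)$. On the event \eqref{eq:good} there is then a site $v\in B(o,1)$ for which the set
\[
U=\bigcup_{w\in B_\cG(v,N)}B(w,1)
\]
has measure at least $m_N/(8T)$. Choose a path of length $N$ from $v$ to each of the finitely many $w\in B_\cG(v,N)$. Order these paths, and assign to each $y\in U$ the first one that ends in $B(y,1)$.

Given $n\le N$, partition $U$ according to the position of the assigned path at time $n$. There are at most $|B_\cG(v,n)|$ parts, and any two points in the same part form a pair counted by $Q_{N,n}$. By the Cauchy--Schwarz inequality and \eqref{eq:good},
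\[
\Big(\frac{m_N}{8T}\Big)^2\le|B_\cG(v,n)|\;Q_{N,n}\le|B_\cG(v,n)|\;T(n+1)^2\sigma_n\,m_N^2 .
\]
We have shown that with probability at least $c$, some site $v\in B(o,1)$ satisfies
\begin{equation}\label{eq:lower}
|B_\cG(v,n)|\ge\frac1{64\,T^3(n+1)^2\sigma_n}
\end{equation}
for all $n\le N$.

These events decrease in $N$, and $N$ can be taken arbitrarily large. As $B(o,1)$ contains only finitely many sites, with probability at least $c$ one of them satisfies \eqref{eq:lower} for every $n$. The right-hand side of \eqref{eq:lower} is $e^{\gamma n-o(n)}$. Taking expectations gives $\liminf_n\frac1n\log\E Y_n\ge\gamma$, which proves (i). Together with (ii), it also shows that the event in (iii) has positive probability. That event is isometry-invariant, so it has probability $1$.

Finally, if $v$ and $w$ are at graph distance $l$, then $B_\cG(v,n)\subseteq B_\cG(w,n+l)$. So the upper and lower growth rates are constant on components. The last assertion of the theorem now follows from (iii) when $\gamma>0$, and from (ii) when $\gamma=0$.
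\end{proof}

\section{Growth and Poisson--Delaunay graphs}\label{sec:Delaunay}

Let $X$ be a symmetric space of noncompact type. Its isometry group is unimodular, and there is $c>0$ such that $V(t)\ge ce^{ct}$ for $t\ge1$. We use nothing else, so Theorems \ref{thm:Delaunay} and \ref{thm:perc} hold for every homogeneous Riemannian manifold with these two properties. We write $\lambda$ for the intensity with respect to our normalized volume.

\begin{lem}\label{lem:Dlocal}
The Poisson--Delaunay graph is a local graph, and it is almost surely connected.
\end{lem}

\begin{proof}
Let $\varrho(v)$ be the supremum of $d(v,x)$ over $x$ in the cell of $v$, and set $r(v)=\max\{1,2\varrho(v)\}$. If $x$ lies in the cells of both $v$ and $w$, then $d(x,v)=d(x,w)$, and the open ball of this radius around $x$ contains no site. The corresponding closed ball lies in $B(v,r(v))$. This gives Definition \ref{def:local}(a).

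Suppose that $v\in B(o,1)$ and $\varrho(v)>t\ge3$. Take $x$ in the cell of $v$ with $d(v,x)>t$, and let $x'$ be the point at distance $t$ from $v$ on a minimizing geodesic to $x$. The open ball of radius $t$ around $x'$ lies in the open ball of radius $d(v,x)$ around $x$, so it contains no site. Cover $B(o,t+1)$ by $Ce^{Ct}$ fixed unit balls. The ball of radius $t-2$ around one of their centers must be empty. Hence
\[
\P\big(\varrho(v)>t\text{ for some site }v\in B(o,1)\big)\le Ce^{Ct}\exp\big(-\lambda V(t-2)\big).
\]
This gives Definition \ref{def:local}(b), for any $\alpha>2$.

The cells form a locally finite cover of $X$ by closed sets. So the cells that meet a given connected set span a connected subgraph of $\cD$. In particular $\cD$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Delaunay}]
By Lemma \ref{lem:Dlocal} and Theorem \ref{thm:local}, the graph $\cD$ almost surely has growth rate $\gamma=\lim_n\frac1n\log\E Y_n<\infty$. By the Mecke formula \cite[Theorem 4.1]{LP} and homogeneity, $\E Y_n=\lambda\,\E|B_\cD(o,n)|$, where on the right a site has been added at $o$. This proves the statement about expectations.

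It remains to check that $\gamma>0$. Let $M(x)$ be the number of cells that meet $B(x,1)$. If the cell of $v$ meets $B(x,1)$ and $d(x,v)>3$, then $B(x,d(x,v)-3)$ contains no site. By the Mecke formula,
\[
\E M(x)\le\lambda V(3)+\lambda\int_{d(o,v)>3}\exp\big(-\lambda V(d(o,v)-3)\big)\,dv<\infty .
\]
Let $s$ be an integer and suppose that $2<d(o,y)\le s$. Cover a minimizing geodesic from $o$ to $y$ by unit balls centered at points $x_0=o,x_1,\dots,x_s=y$ on it. Any site in $B(o,1)$ is within graph distance $\sum_iM(x_i)$ of any site in $B(y,1)$. Both balls contain a site with probability $a=(1-e^{-\lambda})^2$. By Markov's inequality there is an integer $K$, independent of $s$ and $y$, such that $\P(\sum_iM(x_i)>Ks)\le a/2$. Integrating over $y$,
\[
m_{Ks}\ge\frac a2\,\big(V(s)-V(2)\big).
\]
As $V$ grows exponentially, $\gamma>0$.
\end{proof}

\subsection{Percolation}
To pass from one cluster to all of them, we use the indistinguishability theorem of Lyons and Schramm \cite{LS}, in the version of Aldous and Lyons \cite[Theorem 6.15]{AL}. We need the following case. For Bernoulli bond percolation on a unimodular random rooted graph of finite expected degree, and any Borel property of clusters that does not depend on the root, almost surely either all infinite clusters have the property or none does.

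\begin{proof}[Proof of Theorem \ref{thm:perc}]
We first realize the percolation as a local graph. Split the label of each site $v$ into independent uniform variables $U_0(v),U_1(v),\dots$. Consider an edge $\{v,w\}$ of $\cD$. Delete it if $U_0(v)=U_0(w)$. Otherwise, name its endpoints so that $U_0(v)>U_0(w)$, and let $l\ge1$ be the number of sites $u\ne v$ with
\[
(d(v,u),U_0(u))\le(d(v,w),U_0(w))
\]
in the lexicographic order. Keep the edge if $U_l(v)\le p$.

Almost surely distinct edges use distinct variables, so given $\cD$ this is Bernoulli$(p)$ bond percolation. The decision depends only on $\omega$ in $B(v,d(v,w))$, and this ball is within distance $2d(v,w)$ of either endpoint. Hence the retained edges form a local graph, with twice the radii of Lemma \ref{lem:Dlocal}. Let $\gamma_p$ be the exponent given by Theorem \ref{thm:local}.

If $\gamma_p=0$, we are done by part (ii) of that theorem. If $\gamma_p>0$, then by part (iii) almost surely some infinite cluster has growth rate $\gamma_p$. By the Mecke formula and \eqref{eq:MT}, the graph $\cD$ with a root added at $o$ is unimodular. Its expected degree is finite because $\E Y_1<\infty$. So for this rooted graph, almost surely either all infinite clusters have growth rate $\gamma_p$ or none does. This event does not refer to the root, so by the Mecke formula it also holds almost surely without the added point. The theorem follows.
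\end{proof}

\subsection{Further examples}
We close with two other families covered by Theorem \ref{thm:local}. In both, an infinite component has a growth rate whenever it is almost surely unique.

\begin{example}
The Gilbert graph joins two Poisson points whenever their distance is at most a constant $R\ge1$. It is a local graph with $r\equiv R$.
\end{example}

\begin{example}
Let $X$ be a Cayley graph, or any unimodular transitive graph. A percolation on $X$ is a \emph{block factor} if the state of each edge is an equivariant function of the i.i.d.\ labels within a bounded distance. Every block factor is a local graph with constant radius. Such a percolation need not be positively associated or insertion tolerant.
\end{example}

\end{document}
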